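\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pic}{\mathfrak{Pic}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\CHop}{\mathsf{CH}_{\mathsf{op}}}
\newcommand{\DR}{\mathsf{DR}^{\mathsf{op}}}
\newcommand{\Px}{\mathsf{P}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}

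\title{Pixton's formula on the Picard stack\\ without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix integers $A=(a_1,\ldots,a_n)$ with sum $d$. Bae, Holmes, Pandharipande, Schmitt, and Schwarz proved that Pixton's formula computes the universal twisted double ramification cycle $\DR_{g,A}$ in the operational Chow ring of the Picard stack $\Pic_{g,n,d}$. We give a short proof which uses no stable maps and no virtual localization.

On the open set where nonzero sections of the line bundle have no zeros, the formula reduces to a top Chern class on the space of $r$th roots, by an argument of Chiodo and Holmes. After a blow-up, a vertical twist moves every line bundle into this open set. The new step is a direct proof that twisting and pushing forward leaves Pixton's formula unchanged. It rests on a congruence modulo $r$ and a count of edges. The vanishing of the formula in codimension greater than $g$ follows at the same time.
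\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Double ramification cycles}

For integers $a_1,\ldots,a_n$ with sum zero, the double ramification cycle extends to $\overline{\mathcal M}_{g,n}$ the class of the locus of nonsingular pointed curves on which $\sum_i a_ip_i$ is principal. Hain \cite{Hain} computed it on curves of compact type. The full formula, conjectured by Pixton, was established by Janda, Pandharipande, Pixton, and Zvonkine \cite{JPPZ1}, who then extended it to target varieties \cite{JPPZ2}. The universal statement, from which these are recovered by pullback, is the main theorem of Bae, Holmes, Pandharipande, Schmitt, and Schwarz \cite{BHPSS}. Our purpose is to prove the universal statement directly.

\subsection{The universal cycle}

Write $\Pic_{g,n,d}$ for the smooth Artin stack of data $(C,p_1,\ldots,p_n,L)$, where $C$ is a pointed prestable curve of genus $g$ and $L$ is a line bundle of total degree $d$. As in \cite{BHPSS}, the case $(g,n)=(1,0)$ is excluded. Fix
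$$A=(a_1,\ldots,a_n)\in\Z^n\,,\qquad \sum_{i=1}^n a_i=d\,.$$
The conditions
$$C\text{ is nonsingular}\,,\qquad L\simeq\cO_C\Big(\sum_{i=1}^n a_ip_i\Big)$$
define a smooth irreducible substack $Z^\circ$ of codimension $g$. Its reduced closure $\overline Z$ is the schematic image of the Abel-Jacobi section. The \emph{universal twisted double ramification cycle} is the operational class
$$\DR_{g,A}=[\overline Z]\ \in\CHop^g(\Pic_{g,n,d})\,.$$
This is the definition of \cite[Section 3.2]{BHPSS}. The logarithmic definitions given there push forward the fundamental classes of proper birational models of $\overline Z$, and we will not need them.

\subsection{Pixton's formula}

\subsubsection{Graphs and tautological classes}

The strata of $\Pic_{g,n,d}$ are indexed by pairs $\Gamma_\delta$, where $\Gamma$ is the dual graph of a prestable curve and $\delta:\V\to\Z$ is a multidegree with sum $d$. Here $\V$ is the set of vertices, and $\E$ will be the set of edges. Let
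$$j_{\Gamma_\delta}:\Pic_{\Gamma_\delta}\to\Pic_{g,n,d}$$
be the gluing map. With $\pi$ the universal curve and $\cL$ the universal line bundle, put
$$\psi_i=c_1(p_i^*\omega_\pi)\,,\qquad \xi_i=c_1(p_i^*\cL)\,,\qquad \eta=\pi_*\big(c_1(\cL)^2\big)\,.$$
On $\Pic_{\Gamma_\delta}$, each half-edge $h$ has a cotangent class $\psi_h$, and each vertex $v$ has a class $\eta(v)$.

\subsubsection{Weightings}

A \emph{weighting mod $r$} of $\Gamma_\delta$ assigns $w(h)\in\{0,\ldots,r-1\}$ to every half-edge, legs included, subject to the following congruences modulo $r$:
$$w(i)\equiv a_i\ \text{ on legs},\qquad w(h)+w(h')\equiv0\ \text{ on edges},\qquad \sum_{h\text{ at }v}w(h)\equiv\delta(v)\,.$$
The set $\W_{\Gamma_\delta,r}$ of weightings has $r^{h^1(\Gamma)}$ elements. Pixton's polynomiality \cite[Proposition $3''$]{JPPZ1} states that, for each polynomial $F$ in the weights,
\begin{equation}\label{poly}
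r^{-h^1(\Gamma)}\sum_{w\in\W_{\Gamma_\delta,r}}F(w)\quad\text{is a polynomial in $r$ for $r\gg0$.}
\end{equation}
The \emph{constant term} of such an expression is the value of this polynomial at $r=0$.

\subsubsection{The main theorem}

Pixton's class $\Px^\bullet_{g,A,d}$ is the constant term of
\begin{multline}\label{pixton}
\sum_{\Gamma_\delta}\ \sum_{w\in\W_{\Gamma_\delta,r}}\frac{r^{-h^1(\Gamma)}}{|\Aut(\Gamma_\delta)|}\ j_{\Gamma_\delta*}\Bigg[\prod_{i=1}^n\exp\Big(\frac12a_i^2\psi_i+a_i\xi_i\Big)\prod_{v\in\V}\exp\Big(-\frac12\eta(v)\Big)\\
\prod_{(h,h')\in\E}\frac{1-\exp\big(-\frac{w(h)w(h')}2(\psi_h+\psi_{h'})\big)}{\psi_h+\psi_{h'}}\Bigg]\,.
\end{multline}
The sum is finite on every open substack of finite type. We write $\Px^c_{g,A,d}$ for the part of codimension $c$.

\begin{theorem}[\cite{BHPSS}]\label{main}
For all $g\geq0$, all $d\in\Z$, and all $A\in\Z^n$ with sum $d$,
$$\DR_{g,A}=\Px^g_{g,A,d}\ \in\CHop^g(\Pic_{g,n,d})\,.$$
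\end{theorem}

\subsection{Vanishing}

The same proof gives the universal double ramification relations. They were derived in \cite{BHPSS} from the results of Clader-Janda \cite{CJ} and Bae \cite{Bae}.

\begin{theorem}[\cite{BHPSS}]\label{vanishing}
In the setting of Theorem \ref{main}, the class $\Px^c_{g,A,d}\in\CHop^c(\Pic_{g,n,d})$ is zero for every $c>g$.
\end{theorem}

\subsection{The argument}\label{strategy}

Both theorems reduce easily to the case $n=1$ and $A=(0)$, for which we drop the subscripts from $\DR$ and $\Px^c$. Let
$$U\subset\Pic_{g,1,0}$$
be the open substack where every nonzero section of $L$ is nowhere vanishing. Let $Z\subset U$ be the locus where $L$ is trivial. There are three steps.

\begin{enumerate}
\item[(i)] On $U$, we have $\Px^g=[Z]$ and $\Px^c=0$ for $c>g$. The reason is that the locus where an $r$th root of $L$ is trivial is the zero scheme of a regular section of a bundle of rank $g$.
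\item[(ii)] Let $X\subset\Pic_{g,1,0}$ be an open union of finitely many strata. After a toroidal blow-up, we can subdivide the curve and twist the line bundle to obtain
$$X\ \xleftarrow{\ \rho\ }\ \wt X\ \xrightarrow{\ \varphi\ }\ U\,.$$
A dimension count gives $\rho_*\varphi^*[Z]=\DR$.
\item[(iii)] In every codimension, $\rho_*\varphi^*\Px^c=\Px^c$.
\end{enumerate}

The mechanism of (iii) is elementary. Pixton's formula is an average of exponentials over $r^{h^1(\Gamma)}$ weightings, and twisting changes each exponent by $r$ times a piecewise linear function. After pushforward, an error term which involves a set $S$ of edges therefore carries the factor $r^{|S|}$. Summing over the weights of the other edges supplies the factor $r^{h^1(\Gamma\setminus S)}$. Irreducible curves need no twist, so $S$ must disconnect $\Gamma$, and then
$$|S|+h^1(\Gamma\setminus S)>h^1(\Gamma)\,.$$
Hence the error has no constant term.

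\subsection{Earlier work}

The proof in \cite{BHPSS} reduces Theorem \ref{main} to the formula of \cite{JPPZ2} for projective spaces, which comes from virtual localization on a space of relative orbifold stable maps. The reduction requires a comparison of logarithmic and rubber moduli spaces and of their obstruction theories. None of this is used here. From \cite{JPPZ1,JPPZ2} we take only the polynomiality \eqref{poly}, which is needed to state the theorem, and the Riemann-Roch calculation recalled in Section \ref{rr}.

The closest work is that of Chiodo and Holmes \cite{CH}. They prove the formula of \cite{HMPPS} for the \emph{logarithmic} double ramification cycle by applying the Thom-Porteous formula to roots of a quasi-stable line bundle. Step (i) is their argument, with a marked point used to replace the degeneracy class by a top Chern class. For the ordinary cycle of Theorem \ref{main}, they instead reduce to a localization computation of Fan, Wu, and You.\footnote{Another version of \cite{CH}, entitled \emph{Double ramification cycles within degeneracy loci via moduli of roots}, announces in its abstract an approach which treats the ordinary cycle as one component of a degeneracy class. We refer to the version listed in the bibliography. In our proof, no other components have to be analyzed.} Degeneracy loci on compactified Jacobians were applied to the problem earlier by Dudin \cite{Dudin} and Holmes-Kass-Pagani \cite{HKP}. A rank $g$ bundle on the space of roots is also the source of the relations in \cite{CJ}.

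The twist in step (ii) is the quasi-stable twist of Esteves \cite{Esteves} and Abreu-Pacini \cite{AP}, used as in \cite{HMPPS}. The class $\varphi^*[Z]$ is the logarithmic double ramification cycle, and its pushforward is well known to be the ordinary one. We include proofs of what we need. Fourier transforms offer a different view of the formula \cite{BMP}, and give the class of the unit section for degenerations of abelian varieties of torus rank at most one \cite{BFIM}.

Our contribution is the direct proof of (iii). In codimension $g$, the identity was known as a consequence of Theorem \ref{main} and \cite{HMPPS}. Proving it first allows the implication to be reversed.

\section{Conventions and plan}

\subsection{Chow groups}\label{chow}

The ground field has characteristic zero, and Chow groups have rational coefficients. An operational class on a stack $Y$ acts on $\CH_*(B)$ for each finite type scheme $B\to Y$, compatibly with proper pushforward, flat pullback, and Gysin maps. Equality can be checked on open substacks of finite type.

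When $Y$ is smooth of finite type with affine stabilizers, a class $\gamma$ in Kresch's Chow group \cite{Kresch} acts on $\alpha\in\CH_*(B)$ by the Gysin pullback of $\alpha\times\gamma$ along the graph $B\to B\times Y$. This is the meaning of $[\overline Z]$ above. The passage to operational classes respects products, pullbacks, and proper pushforwards of Deligne-Mumford type between smooth stacks. See \cite[Appendices B and C]{BS} for the foundations. All identities of classes below are to be read operationally.

An operational class is determined by its action on affine test schemes. Indeed, given an integral $B$, blow up the complements of the members of a finite affine cover. The result $B'$ has an ample family of line bundles, so some vector bundle torsor $B''\to B'$ is affine \cite[Proposition 4.4]{Weibel}. Now $[B']$ pushes forward to $[B]$, and flat pullback to $B''$ is injective. Hence we may use identities which, as in \cite{CH}, are stated only for separated test schemes.

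\subsection{Piecewise polynomials}

A smooth stack $Y$ with a normal crossings divisor has a cone stack. Functions on the cone stack which are polynomial on each cone form a graded ring, with a homomorphism $\Phi$ to the Chow ring of $Y$. A piecewise linear function is sent to the boundary divisor whose multiplicities are its values on the primitive generators of the rays.

For the Picard stack with the divisor of singular curves, there is one cone
$$\sigma_\Gamma=\mathbb R_{\geq0}^{\E}$$
for each $\Gamma_\delta$, with the edge lengths $\ell_e$ as coordinates. A piecewise polynomial $F$ is then a collection $F_{\Gamma_\delta}\in\Q[\ell_e:e\in\E]$ compatible with isomorphisms and edge contractions.

We use three standard properties. They come from the identification of piecewise polynomials with the Chow ring of the Artin fan \cite[Section 5.5]{MPS}. See \cite{HS} and \cite[Section 6]{HMPPS} for the first two, and \cite{Brion,PRSS} for the third.

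\begin{enumerate}
\item[(P1)] Let $F^\circ_{\Gamma_\delta}$ be the sum of the terms of $F_{\Gamma_\delta}$ which are divisible by $\prod_e\ell_e$. Then
$$\Phi(F)=\sum_{\Gamma_\delta}\frac1{|\Aut(\Gamma_\delta)|}\ j_{\Gamma_\delta*}\bigg[\frac{F^\circ_{\Gamma_\delta}}{\prod_e\ell_e}\bigg|_{\ell_e=-\psi_h-\psi_{h'}}\bigg]\,.$$

\item[(P2)] Let $Y\to\Pic_{g,n,d}$ be a family whose curves are nonsingular away from the boundary of $Y$. The smoothing parameter of each node is locally a monomial in the boundary equations, so it defines a linear function on a cone of $Y$. The pullback of $\Phi(F)$ is obtained by substituting these functions for the $\ell_e$.

\item[(P3)] Let $\rho:\wt X\to X$ be the blow-up defined by a nonsingular projective subdivision of the cone stack of a finite type open substack $X\subset\Pic_{g,n,d}$. Then $\rho_*\Phi(F)=\Phi(\rho_*F)$, where $\rho_*F$ is computed separately on each $\sigma_\Gamma$ by equivariant pushforward along the corresponding toric blow-up of $\mathbb A^{\E}$. In particular,
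$$\rho_*:\{\text{piecewise polynomials on the subdivided }\sigma_\Gamma\}\to\Q[\ell_e]$$
is $\Q[\ell_e]$-linear, preserves degrees, sends $1$ to $1$, and commutes with restriction to the faces of $\sigma_\Gamma$.
\end{enumerate}

\subsection{Plan}

Section \ref{secformula} rewrites Pixton's formula and reduces to one marking. Steps (i), (ii), and (iii) occupy Sections \ref{secroots}, \ref{sectwist}, and \ref{secinv}. They are combined in Section \ref{secproof}.

\section{Pixton's formula}\label{secformula}

\subsection{Reformulation}

For $a\in\Z$ with residue $\bar a\in\{0,\ldots,r-1\}$, put
\begin{equation}\label{q}
q(a)=\bar a\,(r-\bar a)\,,\qquad\text{so that}\qquad q(-a)=q(a)\equiv-a^2 \pmod r\,.
\end{equation}
Orient the edges of $\Gamma$, and write $w_e$ for the weight of the initial half-edge of $e$. Define
$$Q_w=\sum_{e\in\E}q(w_e)\,\ell_e\,,\qquad \fP^r_{\Gamma_\delta}=r^{-h^1(\Gamma)}\sum_{w\in\W_{\Gamma_\delta,r}}\exp\Big(\frac12Q_w\Big)\,.$$
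A weighting of a contraction $\Gamma'$ of $\Gamma$ has $r^{h^1(\Gamma)-h^1(\Gamma')}$ extensions to $\Gamma$. Hence $\fP^r$ is a piecewise polynomial in each degree. Let $\fP$ be its constant term. The following form of the formula is taken from \cite[Section 6.3]{HMPPS}.

\begin{lemma}\label{reform}
With $\cL_A=\cL(-\sum_ia_ip_i)$, we have
$$\Px^\bullet_{g,A,d}=\exp\Big(-\frac12\pi_*\big(c_1(\cL_A)^2\big)\Big)\cdot\Phi(\fP)\,.$$
\end{lemma}

\begin{proof}
The part of $\exp(Q_w/2)$ divisible by all the $\ell_e$ is $\prod_e\big(\exp(q(w_e)\ell_e/2)-1\big)$. Since $q(w_e)=w(h)w(h')$, property (P1) produces the edge factors of \eqref{pixton}. The remaining factors come from the projection formula and the identities
$$\pi_*\big(c_1(\cL_A)^2\big)=\eta-\sum_i(2a_i\xi_i+a_i^2\psi_i)\,,\qquad j_{\Gamma_\delta}^*\eta=\sum_v\eta(v)\,.$$
The first holds because the normal bundle of $p_i$ has class $-\psi_i$. The second is obtained by normalizing the nodes prescribed by $\Gamma$.
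\end{proof}

\subsection{Reduction to one marking}

\begin{lemma}\label{reduce}
It suffices to prove Theorems \ref{main} and \ref{vanishing} for $n=1$ and $A=(0)$.
\end{lemma}

\begin{proof}
For $n\geq1$, consider the smooth morphism
$$\Pic_{g,n,d}\to\Pic_{g,1,0}\,,\qquad(C,p_1,\ldots,p_n,L)\mapsto\Big(C,\,p_1,\,L\big(-\textstyle\sum_ia_ip_i\big)\Big)\,.$$
Closure commutes with flat pullback, so $\DR_{g,(0)}$ pulls back to $\DR_{g,A}$. Subtracting each $a_i$ from the degree of the vertex carrying $p_i$, and setting the leg weights to zero, does not change the conditions on the edge weights. By Lemma \ref{reform} and (P2), $\Px^\bullet_{g,(0),0}$ pulls back to $\Px^\bullet_{g,A,d}$.

For $n=0$, let $\pi:\mathfrak C\to\Pic_{g,0,0}$ be the universal curve. Knudsen's construction \cite{Knudsen} defines
$$k:\mathfrak C\to\Pic_{g,1,0}\,.$$
It marks the given point. If the point is a node, it inserts a rational component which carries the marking, and pulls back $L$. Contracting this component inverts the construction on infinitesimal deformations, so $k$ is \'etale. Therefore $k^*\DR_{g,(0)}$ and $\pi^*\DR_{g,\emptyset}$ are both the class of the closure of $\pi^{-1}(Z^\circ)$.

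Subdividing an edge by a vertex of degree $0$ changes neither the set of weightings nor the $Q_w$. The class $\eta$ is unchanged by the projection formula. So $k^*\Px^\bullet_{g,(0),0}=\pi^*\Px^\bullet_{g,\emptyset,0}$ by Lemma \ref{reform} and (P2). Finally, $\pi^*$ is injective on rational operational classes, since $\pi$ is representable, proper, and surjective.
\end{proof}

From now on, $n=1$ and $A=(0)$. The marking is denoted by $p$.

\section{The formula on the open set $U$}\label{secroots}

\subsection{Overview}

Recall that $U\subset\Pic_{g,1,0}$ consists of the triples $(C,p,L)$ for which no nonzero section of $L$ has a zero. By semicontinuity, the points $x$ of the universal curve with $H^0(C,L\otimes I_x)\neq0$ form a closed set. Its image is the complement of $U$, so $U$ is open. We compute the Chern classes of the universal $r$th root in two ways: by Riemann-Roch on the whole Picard stack, and geometrically on $U$.

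\subsection{Riemann-Roch for roots}\label{rr}

Let
$$\epsilon:\Pic^{1/r}\to\Pic_{g,1,0}$$
be the stack of $r$th roots of $L$ on twisted curves with stabilizer $\mu_r$ at every node, and let $\cM$ be the universal root. The stack $\Pic^{1/r}$ is smooth. The map $\epsilon$ is proper, flat, of Deligne-Mumford type, and of degree $r^{2g-1}$. The characters of $\cM$ at the nodes split the base change of $\Pic^{1/r}$ to $\Pic_{\Gamma_\delta}$ into open and closed pieces indexed by $\W_{\Gamma_\delta,r}$, each of degree $r^{2g-1-h^1(\Gamma)}$. We keep the nonreduced structure on these pieces, and write $J_{\Gamma_\delta,w}$ for their maps to $\Pic^{1/r}$.

The next result is the Riemann-Roch calculation of \cite{JPPZ2}, which extends Chiodo's \cite{Chiodo}. It is stated in this form in the introduction of \cite{CH}. It makes no reference to the double ramification locus.

\begin{proposition}\label{grr}
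On every finite type open substack of $\Pic_{g,1,0}$, the class
$$r^{2c-2g+1}\,\epsilon_*c_c(-R\pi_*\cM)$$
is a polynomial in $r$ for $r\gg0$, with constant term $\Px^c$.
\end{proposition}

We recall the derivation from the Chern character formula of \cite{JPPZ2,CH}. Put $\xi=c_1(\cL)$, and let $\mathcal B_i(x,y)=y^iB_i(x/y)$ be the homogenized Bernoulli polynomial. The formula is
\begin{multline*}
r^{m+1}\ch_m(R\pi_*\cM)=\pi_*\frac{\mathcal B_{m+1}\big(\xi,\,r\,c_1(\omega_\pi)\big)}{(m+1)!}\\
+\frac12\sum_{a=0}^{r-1}\ \sum_{\substack{i+j=m+1\\ i\geq2}}\frac{\mathcal B_i(a,r)}{i!\,j!}\,J_{a*}\bigg[\xi^j\,\frac{\psi^{i-1}-(-\psi')^{i-1}}{\psi+\psi'}\bigg]\,,
\end{multline*}
where $J_a$ is the map from the (nonreduced) stack of nodes with a chosen branch of weight $a$.

Let $\mathcal R$ be the span of the expressions $\sum_wF(w,r)\,J_{\Gamma_\delta,w*}[\gamma]$, with $F$ a polynomial and $\gamma$ a fixed class on $\Pic_{\Gamma_\delta}$. It is a ring by the usual intersection rule for strata. The operation $r^{1-2g}\epsilon_*$ sends such an expression to
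$$r^{-h^1(\Gamma)}\sum_wF(w,r)\cdot j_{\Gamma_\delta*}[\gamma]\,.$$
By \eqref{poly}, it sends $\mathcal R$ to polynomials in $r$, and $r\mathcal R$ to polynomials without constant term. The Chern character formula shows that $r^{2m}\ch_m\in r\mathcal R$ for $m\geq2$. So, modulo $r\mathcal R$,
\begin{align*}
\sum_cr^{2c}c_c(-R\pi_*\cM)&=\exp\Big(\sum_{m\geq1}(-1)^m(m-1)!\,r^{2m}\ch_m(R\pi_*\cM)\Big)\\
&\equiv\exp\Big(-\frac\eta2+\frac14\sum_aq(a)\,J_{a*}[1]\Big)\,.
\end{align*}
Expanding the exponential as in (P1) and applying $r^{1-2g}\epsilon_*$ gives \eqref{pixton}.

\subsection{A top Chern class}

\begin{proposition}\label{open}
The locus $Z\subset U$ where $L$ is trivial is a smooth closed substack of codimension $g$. On $U$, we have
$$\Px^g=[Z]\qquad\text{and}\qquad\Px^c=0\quad\text{for }c>g\,.$$
\end{proposition}

\begin{proof}
We work on $\epsilon^{-1}(U)$ for an arbitrary $r\geq1$. If $s$ is a nonzero section of $\cM$ on a fiber, then $s^r$ is a nonzero section of $L$, so $s$ has no zeros. In particular, $\cM(-p)$ has no sections on any fiber. Therefore
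$$\cN=R^1\pi_*\cM(-p)$$
is a vector bundle whose formation commutes with base change. Its rank is $g$, by Riemann-Roch on a nonsingular fiber, and
$$R\pi_*\cM=[\,p^*\cM\to\cN\,]\,.$$

Let $Z_r$ be the zero scheme of the differential. A family factors through $Z_r$ exactly when, locally on the base, $\cM$ has a section which is nonzero along $p$. Such a section trivializes $\cM$. Hence $Z_r$ is the product of the stack of pointed twisted curves with $B\mathbb G_m$, which is smooth of codimension $g$. For $r=1$, we obtain the first claim. For every $r$, we obtain
$$[Z_r]=c_g(\cN\otimes p^*\cM^\vee)\,.$$
Since $c_1(p^*\cM)=\xi_1/r$, for $u\geq0$ we have
$$c_{g+u}(-R\pi_*\cM)=\sum_{i=0}^gc_{g-i}(\cN)\Big(-\frac{\xi_1}r\Big)^{i+u}=\Big(-\frac{\xi_1}r\Big)^u[Z_r]\,.$$
Over nonsingular curves, $Z_r\to Z$ is a $\mu_r$-gerbe, so $\epsilon_*[Z_r]=\frac1r[Z]$. Thus
$$r^{2u+1}\epsilon_*c_{g+u}(-R\pi_*\cM)=(-r\xi_1)^u\,[Z]\,.$$
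Now take constant terms and apply Proposition \ref{grr}.
\end{proof}

\section{Twisting into $U$}\label{sectwist}

\subsection{Overview}

Fix a finite set of graphs $\Gamma_\delta$ which is closed under edge contraction, and let $X\subset\Pic_{g,1,0}$ be the union of the corresponding strata. These open substacks are of finite type and exhaust the Picard stack. We first find the twist on metric graphs, then construct $\rho$ and $\varphi$, and then compute $\rho_*\varphi^*[Z]$.

\subsection{Quasi-stable divisors on metric graphs}

Let $v_0$ be the vertex of $\Gamma$ which carries $p$. We omit the leg. For $\ell\in\sigma_\Gamma$, let $\Gamma(\ell)$ be the metric graph with edge lengths $\ell$, in which edges of length $0$ are contracted. We view $\delta$ as a divisor of degree $0$ on $\Gamma(\ell)$.

A \emph{rational function} $f$ on $\Gamma(\ell)$ is a continuous piecewise affine function with integer slopes. The coefficient of $\dv f$ at a point is the sum of the outgoing slopes. A \emph{region} is a nonempty proper closed subset $Y$ with finitely many components. We write $\partial Y$ for the set of tangent directions leaving $Y$, and $D(Y)$ for the degree on $Y$ of a divisor $D$. Note that $(\dv f)(Y)$ is the sum of the slopes of $f$ along $\partial Y$.

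\begin{definition}
A divisor $D$ of degree $0$ is \emph{quasi-stable} if $2D(Y)\leq|\partial Y|$ for every region $Y$, with strict inequality when $v_0\notin Y$.
\end{definition}

The \emph{energy} of a rational function is
$$\cE(f)=\int_{\Gamma(\ell)}(f')^2-2\sum_v\delta(v)f(v)\,.$$
It is unchanged by adding a constant to $f$. The following lemma is essentially due to Abreu and Pacini \cite{AP}. We prove it by minimizing $\cE$, in the spirit of Oda and Seshadri \cite{OS}.

\begin{lemma}\label{trop}
For every $\ell\in\sigma_\Gamma$, there is a unique rational function $f_\ell$ such that $f_\ell(v_0)=0$ and $\delta+\dv f_\ell$ is quasi-stable.

Moreover, $\sigma_\Gamma$ is a finite union of closed rational polyhedral cones, on each of which the following holds. Every edge is cut into at most two segments, on which $f_\ell$ has slopes independent of $\ell$. The lengths of the segments and the values of $f_\ell$ at their ends are linear forms in $\ell$ with integer coefficients.
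\end{lemma}

\begin{proof}
\emph{Uniqueness.} Suppose $D$ and $D'=D+\dv u$ are quasi-stable with $u$ nonconstant. Let $Y$ be the region where $u$ is maximal. After possibly exchanging $D$ and $D'$, we have $v_0\notin Y$. Then
$$2D'(Y)\leq2D(Y)-2|\partial Y|<-|\partial Y|\,.$$
The complement of a small open neighborhood of $Y$ now violates the quasi-stability of $D'$.

\medskip
\noindent\emph{Existence when all $\ell_e>0$.} Prescribe the values of $f$ at the vertices. On an oriented edge, let $s$ be the floor of the mean slope. Since
$$(f'-s)(f'-s-1)\geq0\,,$$
the integral of $(f')^2$ over the edge is smallest exactly when only the slopes $s$ and $s+1$ occur. The largest such function has slope $s+1$ first and slope $s$ afterwards. The energy and the integral of this concave interpolation depend continuously on the values at the vertices. With the normalization $f(v_0)=0$, the energy tends to infinity with these values. So there is a normalized $f$ of minimal energy for which $\int f$ is as large as possible, and $f$ is a concave interpolation.

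Put $D=\delta+\dv f$. For a region $Y$ and small $t>0$, let $u=\max\big(t-\operatorname{dist}(\cdot,Y),0\big)$. If $s_h$ denotes the slope of $f$ along $h\in\partial Y$, then
$$0\leq\cE(f+u)-\cE(f)=t\sum_{h\in\partial Y}(1-2s_h)-2t\,\delta(Y)=t\,\big(|\partial Y|-2D(Y)\big)\,.$$
If equality held with $v_0\notin Y$, then $f+u$ would be a normalized minimizer with a larger integral. So $D$ is quasi-stable.

\medskip
\noindent\emph{The slopes are bounded.} Let $Y=\{f\leq a\}$, where $a$ is a general value of $f$. All the slopes $s_h$ along $\partial Y$ are positive, and quasi-stability gives $\sum_h(2s_h-1)\leq-2\delta(Y)$. So the slopes of $f$ are bounded independently of $\ell$.

\medskip
\noindent\emph{The unbroken edges connect $\Gamma$.} Call an edge \emph{broken} if $f$ has two slopes on it. At the break point, $D$ has coefficient $-1$. Suppose the vertices are split into two nonempty sets joined by $k$ edges, all broken. Removing small open intervals around these $k$ break points leaves regions $Y_1,Y_2$ with $|\partial Y_i|=k$ and $D(Y_1)+D(Y_2)=k$. One of them misses $v_0$, which contradicts quasi-stability.

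\medskip
\noindent\emph{Linearity.} Only finitely many patterns of slopes occur. Fix one, and choose a spanning tree of unbroken edges. Integrating the slopes along the tree expresses the values $f(v)$ as integral linear forms in $\ell$. On a broken edge $e$ from $v$ to $v'$ with slopes $s+1$ and $s$, the first segment has length
$$\ell'=f(v')-f(v)-s\,\ell_e\,.$$
Impose $0\leq\ell'\leq\ell_e$ on each broken edge, and $f(v')-f(v)=s\,\ell_e$ on each unbroken edge of slope $s$. These conditions define a closed rational cone in $\sigma_\Gamma$.

Every point of the cone gives a rational function. The associated divisor arises from $D$ by rescaling segments and contracting some of them. It is quasi-stable, because the preimage of a region $Y$ under this operation is a region with the same degree and the same $|\partial Y|$, and contains $v_0$ exactly when $Y$ does. By uniqueness, the function is $f_\ell$. These finitely many closed cones cover the interior of $\sigma_\Gamma$, and hence all of it.
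\end{proof}

By uniqueness, $f_\ell$ depends only on the triple $(\Gamma(\ell),v_0,\delta)$. So it is compatible with isomorphisms and edge contractions. Since the zero divisor is quasi-stable,
\begin{equation}\label{onevertex}
f_\ell=0\quad\text{whenever $\Gamma(\ell)$ has a single vertex.}
\end{equation}

\subsection{The twisted family}

Choose a nonsingular projective subdivision of the cone stack of $X$ such that each of its cones in $\sigma_\Gamma$ lies in one of the cones of Lemma \ref{trop}. Such a subdivision exists: two barycentric subdivisions remove monodromy and self-gluing, and then the usual refinement of fans applies. We obtain a blow-up
$$\rho:\wt X\to X\,,$$
which is an isomorphism over nonsingular curves. The stack $\wt X$ is smooth with normal crossings boundary.

We now apply the standard dictionary between piecewise linear functions and vertical divisors \cite{MW,HMPPS}. Near a point of $\wt X$, an integral linear function $a$ on the corresponding cone gives a monomial $t^a$ in the boundary equations. The node $e$ of the pulled-back curve has equation $xy=t^{\ell_e}$. If $e$ is broken, let $\ell'$ be the length of the segment next to the branch with coordinate $x$, and blow up the ideal $(x,t^{\ell'})$. This inserts a rational component for the break point. We obtain a prestable curve
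$$\wt\pi:\wt C\to\wt X$$
whose metric graphs are the $\Gamma(\ell)$ with the break points added as vertices.

Define a Cartier divisor $T$ on $\wt C$ by local equations. At a nonsingular point of the component $v$, the equation is $t^{f_\ell(v)}$. At a node, it is $t^{f_\ell(v)}x^s$, where $x$ is the coordinate along the component $v$ and $s$ is the outgoing slope of $f_\ell$. Both constructions glue, since $f_\ell$ is compatible with isomorphisms and contractions.

The divisor $T$ lies over the boundary of $\wt X$. On the normalization $C_v$ of a component of a fiber,
\begin{equation}\label{restrict}
\cO(T)|_{C_v}\simeq\cO_{C_v}\Big(\sum_{h\text{ at }v}s_h\,x_h\Big)\,,
\end{equation}
where the $x_h$ are the preimages of the nodes and the $s_h$ are the outgoing slopes. Hence the line bundle $\wt\cL=\cL(T)$ on $\wt C$ has the quasi-stable multidegree $D=\delta+\dv f_\ell$. Let
$$\varphi:\wt X\to\Pic_{g,1,0}$$
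classify $(\wt C,p,\wt\cL)$. We write $\cE$ for the function $\ell\mapsto\cE(f_\ell)$, which is linear on each cone of the subdivision.

\begin{lemma}\label{family}
The map $\varphi$ factors through $U$, and $\varphi^*\eta=\rho^*\eta-\Phi(\cE)$.
\end{lemma}

\begin{proof}
Let $s$ be a nonzero section of $\wt\cL$ on a geometric fiber. Let $C'$ be the union of the components on which $s$ is not identically zero. If $C'$ meets the rest of the fiber in $k>0$ nodes, then $s$ vanishes at these nodes, so $\deg\wt\cL|_{C'}\geq k$. But quasi-stability bounds this degree by $k/2$. So $C'$ is the whole fiber. Since the total degree is $0$, the section $s$ has no zeros.

For the second claim, the projection formula gives
$$\varphi^*\eta-\rho^*\eta=\wt\pi_*\Big(\big(c_1(\wt\cL)+c_1(\cL)\big)\cap[T]\Big)\,.$$
Consider a boundary divisor of $\wt X$, and let $\ell$ be the primitive generator of its ray. Over the generic point of the divisor, the component $v$ has multiplicity $f_\ell(v)$ in $T$. So the divisor appears on the right side with coefficient
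$$\sum_vf_\ell(v)\,(2\delta+\dv f_\ell)(v)=2\sum_v\delta(v)f_\ell(v)-\int(f_\ell')^2=-\cE(f_\ell)\,,$$
by integration by parts on each segment.
\end{proof}

\subsection{Pushforward of the trivial locus}

\begin{proposition}\label{pushZ}
On $X$, we have $\rho_*\varphi^*[Z]=\DR$.
\end{proposition}

\begin{proof}
Since $Z\subset U$ is a regular embedding, $\varphi^*[Z]$ is represented by a class on $\varphi^{-1}(Z)$. So $\rho_*\varphi^*[Z]$ is represented by a class of dimension $\dim X-g$ on the closed substack
$$W=\rho\big(\varphi^{-1}(Z)\big)\subset X\,.$$
Over nonsingular curves, $\rho$ and $\varphi$ are the identity, and this class restricts to $[Z^\circ]$. By excision, it suffices to show that $W$ meets each boundary stratum in a set of codimension greater than $g$ in $X$.

The stratum of $\Gamma_\delta$ has codimension $|\E|>0$. Let $(C,p,L)$ be a point of $W$ in it. By \eqref{restrict}, the pullback of $L$ to each $C_v$ is $\cO(-\sum_hs_hx_h)$, for one of finitely many choices of slopes. This imposes $\sum_vg(C_v)=g-h^1(\Gamma)$ conditions on $L$. So the codimension in $X$ is at least
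$$|\E|+g-h^1(\Gamma)=g+|\V|-1\,,$$
which is enough if $|\V|>1$. If $|\V|=1$, then $L$ itself is trivial by \eqref{onevertex}, and the codimension is at least $g+|\E|$.
\end{proof}

\section{Invariance of Pixton's formula}\label{secinv}

\subsection{Overview}

The goal of this section is step (iii).

\begin{proposition}\label{invariance}
On $X$, we have $\rho_*\varphi^*\Px^\bullet=\Px^\bullet$.
\end{proposition}

We first restate it on a single cone $\sigma_\Gamma$. Adding the slopes of $f_\ell$ to the weights gives a bijection from $\W_{\Gamma_\delta,r}$ to the weightings of the subdivided graph with multidegree $\delta+\dv f_\ell$. So the pullback of $\fP^r$ under $\varphi$ is obtained by replacing $Q_w$ with
$$\wt Q_w(\ell)=\sum_{e\in\E}\int_eq(w_e+f_\ell')\,,$$
where the derivative is taken along the orientation of $e$. By Lemma \ref{reform}, (P2), and Lemma \ref{family},
$$\varphi^*\Px^\bullet=\rho^*\exp(-\eta/2)\cdot\Phi(\wt\fP)\,,$$
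where $\wt\fP$ is given on $\sigma_\Gamma$ by the constant term of
$$\wt\fP^r=r^{-h^1(\Gamma)}\sum_{w\in\W_{\Gamma_\delta,r}}\exp\Big(\frac12\big(\wt Q_w+\cE\big)\Big)\,.$$
By the projection formula and (P3), Proposition \ref{invariance} follows from the identity
\begin{equation}\label{goal}
\rho_*\wt\fP=\fP\quad\text{on each cone }\sigma_\Gamma\,.
\end{equation}
We fix $\Gamma_\delta$ for the rest of the section.

\subsection{Two congruences}

Let $\Lambda$ be the group of functions on $\sigma_\Gamma$ which are linear on each cone of the subdivision and take integer values at integer points. It is finitely generated and does not depend on $r$.

\begin{lemma}\label{cong}
For every $r$ and every $w\in\W_{\Gamma_\delta,r}$, we have
$$\wt Q_w+\cE=Q_w+r\,b_w\qquad\text{with }b_w\in\Lambda\,.$$
For $S\subset\E$, the restriction of $b_w$ to the face $\mathbb R^S_{\geq0}$ depends only on $r$ and on the $w_e$ with $e\in S$. This restriction is zero if the graph $\Gamma\setminus S$, obtained by deleting the edges in $S$, is connected.
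\end{lemma}

\begin{proof}
By Lemma \ref{trop}, the functions $\wt Q_w$ and $\cE$ are linear on each cone of the subdivision. Let $\ell$ be an integer point, and put $f=f_\ell$. The lengths of the segments and the values $f(v)$ are integers. Using \eqref{q} and the weighting conditions, we compute modulo $r$:
\begin{align*}
\wt Q_w-Q_w&\equiv-2\sum_ew_e\int_ef'-\int(f')^2\\
&\equiv2\sum_vf(v)\sum_{h\text{ at }v}w(h)-\int(f')^2\ \equiv\ -\cE\,.
\end{align*}
So $b_w\in\Lambda$. On the face $\mathbb R^S_{\geq0}$, the edges outside $S$ have length zero, and their weights do not enter $Q_w$ or $\wt Q_w$. If $\Gamma\setminus S$ is connected, then contracting these edges leaves one vertex. Then $f_\ell=0$ by \eqref{onevertex}, and $b_w=0$ on the face.
\end{proof}

The second congruence is a version, uniform in the constraints, of the divisibility implicit in \eqref{poly}. The idea of testing such divisibility at large primes is Pixton's \cite[Appendix]{JPPZ1}.

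\begin{lemma}\label{divis}
Let $r$ be prime, and let $H\subset\mathbb F_r^{\E}$ be an affine subspace of dimension $b$. Identify $\mathbb F_r$ with $\{0,\ldots,r-1\}$. If $F$ is a polynomial with integer coefficients of degree less than $r-1$, then the integer $\sum_{w\in H}F(w)$ is divisible by $r^b$.
\end{lemma}

\begin{proof}
We may take $F=\prod_e\binom{w_e}{m_e}$ with $\sum_em_e<r-1$, since $F$ is an integer combination of such products. Let $\zeta$ be a primitive $r$th root of unity, and write $H=w_0+H_0$ with $H_0$ a linear subspace. By orthogonality of characters,
$$\sum_{w\in H}F(w)=r^{b-|\E|}\sum_{k\in H_0^\perp}\zeta^{-k\cdot w_0}\prod_{e\in\E}\ \sum_{a=0}^{r-1}\binom a{m_e}\zeta^{k_ea}\,.$$
For $z$ a power of $\zeta$, the sum $\sum_a\binom amz^a$ is the coefficient of $t^m$ in
$$\sum_{a=0}^{r-1}z^a(1+t)^a=\prod_{i=1}^{r-1}\big(zt+z-\zeta^i\big)\,.$$
Each $z-\zeta^i$ is divisible by $1-\zeta$, which has $r$-adic valuation $\frac1{r-1}$. So this coefficient has valuation at least $1-\frac m{r-1}$. The valuation of $\sum_{w\in H}F(w)$ is therefore at least
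$$b-\frac{\sum_em_e}{r-1}>b-1\,.$$
Since the sum is an integer, it is divisible by $r^b$.
\end{proof}

\subsection{Proof of Proposition \ref{invariance}}

Let $\Delta(r)\in\Q[\ell_e]$ be the part of degree $c$ of $\rho_*\wt\fP^r-\fP^r$ on $\sigma_\Gamma$. By \eqref{poly}, applied to $\Gamma_\delta$ and to the finitely many subdivided graphs, $\Delta(r)$ is a polynomial in $r$ for $r\gg0$. To prove \eqref{goal}, we must show that its constant term $\Delta(0)$ vanishes.

By Lemma \ref{cong}, the $\Q[\ell_e]$-linearity of $\rho_*$, and $\rho_*1=1$,
\begin{equation}\label{error}
\Delta(r)=\sum_{m=1}^c\frac{r^{m-h^1(\Gamma)}}{2^c\,m!\,(c-m)!}\ \sum_{w\in\W_{\Gamma_\delta,r}}Q_w^{c-m}\,\rho_*(b_w^m)\,.
\end{equation}
Since $\Lambda$ is finitely generated, the polynomials $\rho_*(b^m)$ with $b\in\Lambda$ and $m\leq c$ have a common denominator $N$. Let $r>2c+2$ be a prime which does not divide $N$.

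Fix $m$ and a monomial $\ell^\mu$ of degree $m$. Let $a_\mu(w)\in\frac1N\Z$ be the coefficient of $\ell^\mu$ in $\rho_*(b_w^m)$. Let $S$ be the set of edges which occur in $\ell^\mu$, so that
$$|S|\leq m\,.$$
Since $\rho_*$ commutes with restriction to faces, $a_\mu(w)$ is determined by the restriction of $b_w$ to $\mathbb R_{\geq0}^S$. By Lemma \ref{cong}, it depends only on $w|_S$, and it vanishes unless $\Gamma\setminus S$ is disconnected. In the disconnected case,
$$h^1(\Gamma\setminus S)\ \geq\ |\E|-|S|-|\V|+2\ \geq\ h^1(\Gamma)-m+1\,.$$

Group the weightings according to $w|_S$. Each group is an affine subspace of $\mathbb F_r^{\E}$ parallel to $H_1(\Gamma\setminus S,\mathbb F_r)$, and $a_\mu$ is constant on it. The coefficients of
$$Q_w^{c-m}=\Big(\sum_ew_e(r-w_e)\,\ell_e\Big)^{c-m}$$
are integer polynomials in $w$ of degree at most $2c$. By Lemma \ref{divis},
$$\sum_wa_\mu(w)\,Q_w^{c-m}\ \in\ r^{h^1(\Gamma)-m+1}\,\Z_{(r)}[\ell_e]\,,$$
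where $\Z_{(r)}$ is the ring of rational numbers with denominator prime to $r$.

Substituting in \eqref{error}, we obtain $\Delta(r)\in r\,\Z_{(r)}[\ell_e]$. For all large primes $r$, polynomiality also gives $\Delta(r)-\Delta(0)\in r\,\Z_{(r)}[\ell_e]$. So each coefficient of $\Delta(0)$ is a rational number whose numerator is divisible by infinitely many primes. Hence $\Delta(0)=0$. \qed

\subsection{An example}

Let $\Gamma$ have two vertices joined by two edges, with degree $2$ at $v_0$ and $-2$ at the other vertex. Put $\mu=\min(\ell_1,\ell_2)$. Then $f_\ell$ drops by $\mu$ from $v_0$ to the other vertex, the longer edge is broken, and $\cE=-2\mu$. The parts of degree $2$ are
$$\fP_2=-\frac{(\ell_1+\ell_2)^2}{240}-\frac{\ell_1\ell_2}3\,,\qquad\wt\fP_2=-\frac{(\ell_1+\ell_2)^2}{240}+\frac{(\ell_1+\ell_2)\,\mu}6+\frac{\mu^2}3\,.$$
The function $\mu$ is the exceptional divisor of the blow-up of the origin in $\mathbb A^2$. So $\rho_*\mu=0$ and $\rho_*(\mu^2)=-\ell_1\ell_2$, in agreement with \eqref{goal}.

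\section{Proof of Theorems \ref{main} and \ref{vanishing}}\label{secproof}

By Lemma \ref{reduce}, we may take $n=1$ and $A=(0)$. Every map from a finite type scheme to $\Pic_{g,1,0}$ factors through one of the open substacks $X$ of Section \ref{sectwist}, so we may work on $X$. By Lemma \ref{family}, the map $\varphi$ takes values in $U$. Therefore
\begin{align*}
\Px^g&=\rho_*\varphi^*\Px^g&&\text{by Proposition \ref{invariance}}\\
&=\rho_*\varphi^*[Z]&&\text{by Proposition \ref{open}}\\
&=\DR&&\text{by Proposition \ref{pushZ}.}
\end{align*}
For $c>g$, the first two steps give $\Px^c=\rho_*\varphi^*\Px^c=0$. \qed

\end{document}
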